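\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{dummy}{Dummy}[subsection]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{definition}[dummy]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\rB{\mathrm B}
\newcommand\rH{\mathrm H}
\newcommand\one{\mathbf 1}
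\newcommand\id{\mathrm{id}}
\newcommand\pt{\mathrm{pt}}
\newcommand\Sq{\mathrm{Sq}}
\newcommand\SH{\mathrm{SH}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\cat[1]{\mathbf{#1}}
\newcommand\define[1]{\emph{#1}}
\renewcommand\Vec{\cat{Vec}}
\newcommand\SVec{\cat{SVec}}
\newcommand\Rep{\cat{Rep}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\LMod{LMod}
\DeclareMathOperator\RMod{RMod}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\Top{Top}
\DeclareMathOperator\Mext{Mext}
\DeclareMathOperator\Cliff{Cliff}
\DeclareMathOperator\maps{maps}

\title{(3+1)D topological orders over a perfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
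I classify (3+1)D topological orders, meaning nondegenerate braided fusion $2$-categories, over every perfect field and with every particle content. Those with a given category of particles form a relative Galois supercohomology group. When there is a single nontrivial particle, the answer can be counted. Over an algebraically closed field of characteristic not $2$, there is one topological order in which the particle is a boson and there are two in which it is a fermion. Over $\bF_q$ with $q$ odd, the numbers are $2$ and $2\gcd(q-1,16)$. Over $\bR$, they are $6$ and $12$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

The excitations of a \define{(3+1)D topological order} assemble into a nondegenerate braided fusion $2$-category $\cB$. The strings are its objects, and the particles are the objects of the symmetric fusion category $\Omega\cB=\End_\cB(\one)$. Johnson-Freyd \cite{JF20} proved that over $\bC$ exactly three topological orders have a single nontrivial particle $e$. In one of them, $\cR$, the particle is a boson, and in the other two, $\cS$ and $\cT$, it is a fermion.

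The definition does not require complex scalars. Real scalars, for instance, model time-reversal symmetry \cite{WSN26}. This paper removes both restrictions in Johnson-Freyd's theorem: the particles may be arbitrary, and the ground field may be any perfect field $k$. In positive characteristic, ``fusion'' is understood to include separability, which is automatic in characteristic zero.

Let $\Gamma=\Gal(\bar k/k)$ and $K=K(\bZ_2,2)$. Supercohomology $\SH$ is a local system of spectra on $Y=\rB\Gamma\times K$. A symmetric fusion category $\cE$ over $k$ determines a fibration $X_\cE\to Y$, whose fibre is its groupoid of super fibre functors. These objects, and the small change needed in characteristic $2$, are described in \S\ref{subsec.SH}. Write $\Top(\cE)$ for the set of isomorphism classes of topological orders $\cB$ over $k$ equipped with an identification $\Omega\cB\cong\cE$. Say that $\cB$ has a \define{single particle} if $\Omega\cB\otimes_k\bar k$ has two simple objects.

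\begin{mainthm}
Let $k$ be a perfect field.
\begin{enumerate}
\item For every separable symmetric fusion category $\cE$ over $k$ with $\End(1)=k$, there is a natural bijection
$$\Top(\cE)\cong\SH^5(Y,X_\cE).$$
The topological orders whose category of particles is isomorphic to $\cE$ are thus the orbits of $\Aut(\cE)$ on this group.
\item In characteristic $2$, no topological order has a single particle. In every other characteristic, those whose single particle is a boson are in bijection with pairs $(\delta,x)$, where
$$\delta\in\rH^2(k;\bZ_2),\qquad x\in\frac{k^\times/k^{\times4}\ \times\ \rH^3(k;\bZ_2)}{\{(b^2,\ (b)\cup\delta):b\in k^\times\}}.$$
\item The numbers of topological orders with a single particle are as follows.
$$\begin{array}{l|c|c}
k&\text{boson}&\text{fermion}\\\hline
\text{algebraically closed, characteristic}\neq2&1&2\\
\bF_q,\ q\text{ odd}&2&2\gcd(q-1,16)\\
\bR&6&12
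\end{array}$$
\end{enumerate}
\end{mainthm}

Here $(b)\in\rH^1(k;\bZ_2)$ is the Kummer class of $b$. The new entries of the table arise as follows.
\begin{itemize}
\item Over $\bF_q$, each of $\cS$ and $\cT$ has one form for each of the sixteen minimal nondegenerate extensions of $\SVec$ that is fixed by Frobenius.
\item Over $\bR$, the particle is either real or quaternionic (a Kramers doublet). A real boson occurs in four topological orders and a quaternionic boson in two. A real fermion occurs in two and a quaternionic fermion in ten.
\end{itemize}
For a fermion over a general field, Proposition~\ref{prop.fermion} describes the group in part (1) by a filtration. I do not have a closed formula for it like the one in part (2).

\begin{remark}
When $k$ is algebraically closed of characteristic zero, the Main Theorem is known. Part (1) then originates in \cite{LKW18,LW19}, was put in cohomological form in \cite[Corollary~V.5]{JF22}, and was rederived by de-equivariantization in \cite{DY25}. See also \cite{JFR24} for $\cS$ and $\cT$, and \cite{DHJ24} for the classification of fusion $2$-categories over such fields.

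To my knowledge, no classification was available over any other field. D\'ecoppet \cite{Dec24} suggested categorifying the descent theory of \cite{EG12}, and D\'ecoppet and Sanford \cite{DS25} leave classification over nonclosed fields to future work. The closest results are one categorical level lower and over $\bR$: symmetric fusion categories are classified in \cite{HXZ26}, and Sanford \cite{San26} computes the minimal nondegenerate extensions of the two real forms of $\SVec$. Physical enumerations of time-reversal-enriched $\bZ_2$ gauge theories, with other notions of equivalence, appear in \cite{Wen17,HT20}.

My proof does not use the classification over $\bC$, but it borrows three ideas. The treatment of $\Vec\to\SVec$ as a Galois extension comes from \cite{JF17,JF20}. Condensing all the particles comes from \cite{LKW18}. Lemma~\ref{lemma.grouplike} adapts \cite{JFY21}.
\end{remark}

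\begin{remark}
Perfectness cannot be dropped. Suppose that $k$ has odd characteristic $p$ and that $a\in k^\times$ is not a $p$th power. Then $a$ defines a class in $\operatorname{Ext}(\rH_4(K(\bZ_p,2)),k^\times)\subset\rH^5(K(\bZ_p,2);k^\times)$. Linearizing gives a braided fusion $2$-category with $p$ components and $\Omega\cB=\Vec_k$. A transparent object in component $j$ is a separable $k$-algebra with a central $p$th root of $a^{\pm2j}$, the $2$ coming from the Pontryagin product $\rH_2\otimes\rH_2\to\rH_4$. For $j\ne0$ the algebra must vanish, and for $j=0$ the root must be $1$. So $\cB$ is nondegenerate, whereas the formula in part (1) allows only the trivial topological order when $\cE=\Vec_k$.
\end{remark}

The rest of this section gives the definitions and a sharper form of part (1). Section~\ref{sec.examples} deduces parts (2) and (3) from it. Section~\ref{sec.proof} proves it, and does not depend on Section~\ref{sec.examples}.

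\subsection{Separable 2-categories}

A $k$-linear $2$-category is \define{Karoubi complete} if its hom-categories are additive and idempotent complete, it has finite direct sums, and its condensation monads split \cite{GJF19}. An object $y$ is a \define{condensate} of $x$ if $\id_y$ is a retract of some composite $y\to x\to y$. A set of objects \define{generates} if every object is a condensate of a finite sum of them. If a functor between Karoubi complete $2$-categories is fully faithful on a generating set, then it is fully faithful, and its image is closed under sums and condensates. For a monoidal category $\cC$, write $\Sigma\cC$ for the Karoubi completion of its delooping.

Let $\cat V_k$ be the $\infty$-category of small Karoubi complete $k$-linear $2$-categories. It is obtained from the presentably symmetric monoidal $\infty$-category of categories enriched in Karoubi complete $k$-linear $1$-categories \cite{GH15}, by localizing at the maps that adjoin a direct sum or split a condensation monad. Functors into a complete $2$-category form a complete $2$-category, so $\cat V_k$ is again presentably symmetric monoidal. Its finite products and coproducts agree. For a commutative algebra $R\in\cat V_k$, put $\cat V_R=\Mod_R(\cat V_k)$.

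A multifusion category over $k$ is \define{separable} if its Drinfel'd centre is semisimple. Equivalently, over $\bar k$ its diagonal fusion subcategories have nonzero global dimension \cite{DSPS20}. An object of $\cat V_k$ is \define{separable} if it is $\Sigma\cC$ for such a $\cC$. These are the locally separable compact semisimple $2$-categories of \cite{Dec23}. They are dualizable in $\cat V_k$, all their $1$-morphisms have adjoints, and all their endomorphism categories are separable multifusion.

A braided monoidal $2$-category $\cB$ is an $E_2$-algebra in $\cat V_k$. It is \define{rigid} if all its objects have duals. Its \define{M\"uger centre} is its $E_2$-centre, namely the endomorphisms of the unit in the Drinfel'd centre of $\Mod_\cB(\cat V_k)$. Concretely, an object of the M\"uger centre is an object of $\cB$ together with a multiplicative trivialization of its full braiding.

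\begin{definition}
A \define{(3+1)D topological order over $k$} is a separable rigid braided monoidal $2$-category whose M\"uger centre is $\Sigma\Vec_k$.
\end{definition}

The category $\cE=\Omega\cB$ is then separable symmetric fusion with $\End(1)=k$. Over $\bar k$, every such category is $\Rep(G,z)$, for a finite group $G$ \emph{of order invertible in $k$} and a central element $z$ with $z^2=1$. This is Deligne's theorem \cite{Del02} in characteristic zero. In positive characteristic it follows by lifting; see \cite{Eti18,Ost20}.

\subsection{Galois supercohomology}\label{subsec.SH}

In characteristic $2$, read $\Vec$ for $\SVec$ from now on, and omit the factors $\rB\bZ_2$ and $K$.

For a finite Galois extension $L/k$, the group $H_L=\Gal(L/k)\times\rB\bZ_2$ acts on $R_L=\Sigma\SVec_L$. The second factor acts by fermion parity $(-1)^F$. Let $\SH_L$ be the twofold desuspension of the connective spectrum $R_L^\times$ of invertible objects. The groups $\SH_L^j(\pt)$ for $j=0,1,2$ are $L^\times$, $\bZ_2$, and the Brauer--Wall group of $L$. (In characteristic $2$ they are $L^\times$, $0$, and the Brauer group.) The colimit over $L$ is \define{supercohomology} $\SH$. Outside characteristic $2$, its three groups are $\bar k^\times$, $\bZ_2$ and $\bZ_2$, the last two generated by the odd line and by $\Cliff(1)$.

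Let $\cX\simeq\rB G$ be the groupoid of symmetric monoidal functors $\cE\to\SVec_{\bar k}$. Call $L$ \define{large} if $\cE_L\cong\Rep_L(G,z)$ and all Galois conjugates of the standard fibre functor are isomorphic over $L$. Then $H_L$ acts on $\cX$, and evaluation is an $H_L$-equivariant equivalence
\begin{equation}\label{eqn.eval}
\SVec_L\boxtimes\cE\simeq\operatorname{Fun}(\cX,\SVec_L).
\end{equation}
Let $X_\cE\to Y$ be the homotopy quotient of $\cX\to\pt$ by $\Gamma\times\rB\bZ_2$. Cohomology is always continuous. Precisely, $\SH^\bullet(Y,X_\cE)$ is represented by the spectrum
$$\SH(Y,X_\cE)=\operatorname*{colim}_L\ \operatorname{fibre}\bigl(\SH_L\to\SH_L^{\cX}\bigr)^{hH_L}.$$

\begin{theorem}\label{thm.space}
The space of topological orders $\cB$ over $k$ with an identification $\Omega\cB\cong\cE$ is equivalent to $\Omega^{\infty-5}\SH(Y,X_\cE)$, naturally in $\cE$.
\end{theorem}

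Part (1) of the Main Theorem is the statement about $\pi_0$. I will also need a description of $\pi_1$. Let $\Mext(\cE)$ be the set of isomorphism classes of separable nondegenerate braided fusion categories over $k$ containing $\cE$ as its own centralizer.

\begin{proposition}\label{prop.mext}
There is a bijection $\Mext(\cE)\cong\SH^4(Y,X_\cE)$, natural in the pair $(k,\cE)$, under which reversing the braiding corresponds to negation.
\end{proposition}

For algebraically closed fields of characteristic zero, compare \cite{Nik22}. Over $\bR$, a homotopy-fibre description of $\Mext$ is conjectured in \cite{San26}.

\section{The examples with a single particle}\label{sec.examples}

A single particle forces $G=\bZ_2$, which is impossible in characteristic $2$. Assume in this section that the characteristic is not $2$. Then $\cE_{\bar k}$ is $\Rep(\bZ_2)$ or $\SVec$, and both have automorphism $2$-group $\rB\bZ_2$. So in each case the forms $\cE$ are classified by a class $\delta\in\rH^2(k;\bZ_2)$, and $\pi_0\Aut(\cE)=\rH^1(k;\bZ_2)$.

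I will use the Atiyah--Hirzebruch spectral sequence, with $E_2^{i,j}=\rH^i(Y,X_\cE;\SH^j(\pt))$, and the descent spectral sequence along $Y\to\rB\Gamma$. Write $\iota\in\rH^2(K;\bZ_2)$ for the generator.

\subsection{The supercohomology of \texorpdfstring{$K(\bZ_2,2)$}{K(Z2,2)}}

\begin{lemma}\label{lemma.K}
Over $\bar k$, the groups $\SH^j(K,\pt)$ for $j=0,\dots,5$ are $0,0,\bZ_2,\bZ_2,\Lambda,\bZ_2$. The last is generated by $(-1)^{\Sq^2\Sq^1\iota}$. The group $\Lambda$ is cyclic of order $16$, and there is a $\Gamma$-equivariant bijection of sets $\Lambda\cong\mu_{16}$ taking negation to inversion. The groups $\SH^j(K)$ for $j=0,\dots,4$ are $\bar k^\times,0,0,0,\Lambda$.
\end{lemma}

\begin{proof}
The self-braiding of $\Cliff(1)$, and the value of $(-1)^F$ on it, are both the odd line. For the odd line, both are $-1$. Hence, as in \cite[\S2.2]{JF20}, the differential $d_2$ is $\Sq^2+\iota$ on row $2$ and $(-1)^{\Sq^2+\iota}$ on row $1$. The groups $\rH^i(K;\bar k^\times)$ for $i=2,\dots,5$ are $\bZ_2,0,\bZ_4,\bZ_2$, the last generated by $(-1)^{\Sq^2\Sq^1\iota}=(-1)^{\iota\Sq^1\iota}$.

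On row $2$, the differential kills $\iota$ but not $\Sq^1\iota$. On row $1$, it kills $\iota$ and $\Sq^1\iota$ but not $\iota^2$. In the relative spectral sequence this settles degrees $j\le3$. It leaves groups of total order $16$ in degree $4$, and one $\bZ_2$ in degree $5$. The only remaining differential is $d_3:E_3^{2,2}\to E_3^{5,0}$.

For each $\zeta\in\mu_{16}$ there is an element of $\Mext(\SVec)$ \cite{Kit06,DGNO10}. If $\zeta^8=1$, it is pointed, and its two new simple objects have self-braiding $\zeta$. If $\zeta^8=-1$, it is of Ising type, and the braiding of its new simple object $m$ acts by $\zeta$ on the unit summand of $m\otimes m$. The defining formulas have coefficients in $\bZ[\frac12,\zeta_{16}]$, so these sixteen categories exist, and are distinct, in every characteristic but $2$. By Proposition~\ref{prop.mext}, $d_3=0$ and $\Lambda\cong\mu_{16}$. Reversing the braiding inverts $\zeta$. So $\Lambda$ has only two elements of order dividing $2$, and is cyclic.

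In the absolute spectral sequence, the classes $1$ in rows $1$ and $2$ cancel $(-1)^\iota$ in row $0$ and $\iota$ in row $1$. This gives the last statement.
\end{proof}

\subsection{The topological orders in which \texorpdfstring{$e$}{e} is a boson}

\begin{proposition}\label{prop.boson}
If $\cE$ is the form of $\Rep(\bZ_2)$ with class $\delta$, then $\Top(\cE)$ is the quotient group in part (2) of the Main Theorem, and $\Aut(\cE)$ acts trivially on it.
\end{proposition}

\begin{proof}
Here $X_\cE=X_0\times K$, where $X_0\to\rB\Gamma$ is the $\rB\bZ_2$-bundle classified by $\delta$. Its fibre is connected, so the pair $(\rB\Gamma,X_0)$ has no cohomology in degrees $\le1$. By Lemma~\ref{lemma.K}, $\SH^\bullet(K)$ agrees with $\bar k^\times$ in degrees $\le 3$. Hence
$$\Top(\cE)=\rH^5(\rB\Gamma,X_0;\bar k^\times)=\rH^5(\Gamma;C),$$
where $C$ is the complex of $\Gamma$-modules of $\bar k^\times$-valued cochains on the fibre pair $(\pt,\rB\bZ_2)$. In degrees $\le5$, the cohomology of $C$ is a $\bZ_2$ in degree $2$ and a $\bZ_2$ in degree $4$. So $C$ may be replaced by $\tau_{\le4}C$.

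Let $U$ be the unique nonzero class in $\rH^2(\rB\Gamma,X_0;\bZ_2)$. Its image in $\rH^2(k;\bZ_2)$ is $\delta$. So its Pontryagin square $\mathfrak P(U)\in\rH^4(\rB\Gamma,X_0;\bZ_4)$ reduces mod $2$ to $U^2=\delta U$. Cup products therefore give a homotopy commutative square of complexes of $\Gamma$-modules:
$$\begin{array}{ccc}
\mu_2[-4]&\longrightarrow&\mu_4[-4]\\
{\scriptstyle\delta}\big\downarrow&&\big\downarrow{\scriptstyle\mathfrak P(U)}\\
\mu_2[-2]&\overset{U}\longrightarrow&\tau_{\le4}C.
\end{array}$$
On the fibre, $(-1)^U$ generates $\rH^2(C)$. Also $i^{\mathfrak P(U)}$ generates $\rH^4(C)=\rH^3(\rB\bZ_2;\bar k^\times)$: this is the nontriviality of the semion's associator. So the square is a homotopy pushout, and there is an exact sequence
$$\rH^1(k;\mu_2)\to\rH^1(k;\mu_4)\oplus\rH^3(k;\bZ_2)\to\Top(\cE)\to\rH^2(k;\mu_2)\to\rH^2(k;\mu_4)\oplus\rH^4(k;\bZ_2).$$
By Kummer theory, the last map is injective and the first is $b\mapsto(b^2,(b)\cup\delta)$. Every automorphism of $\cE$ fixes $U$, and so fixes the products with $U$ and $\mathfrak P(U)$ that generate $\Top(\cE)$.
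\end{proof}

This proves part (2), and the boson column of part (3) follows. Over $\bF_q$, the groups $\rH^2$ and $\rH^3$ vanish, leaving $k^\times/k^{\times2}$. Over $\bR$, the quotient has order $4$ when $\delta=0$. It has order $2$ when $\delta\neq0$, since then $(-1)\cup\delta\ne0$.

\subsection{The topological orders in which \texorpdfstring{$e$}{e} is a fermion}

Now $X_\cE=\rB\Gamma$, mapping to $Y$ as the graph of $\delta$. Let $U$ be the unique nonzero class in $\rH^2(Y,X_\cE;\bZ_2)$. Its image in $\rH^2(Y;\bZ_2)$ is $\iota+\delta$. By Lemma~\ref{lemma.K}, there are two topological orders over $\bar k$. Following \cite{JF20}, call the zero class $\cS$ and the other class $\cT$.

\begin{proposition}\label{prop.fermion}
If $\cE$ is a form of $\SVec$, then $\Top(\cE)\cong\bZ_2\times\Top^0(\cE)$, compatibly with $\Aut(\cE)$, where $\Top^0(\cE)$ consists of the forms of $\cS$. It has a filtration whose quotients are subquotients of $\rH^1(k;\Lambda)$, $\rH^2(k;\bZ_2)$ and $\rH^3(k;\bZ_2)$. Over $\bF_q$, there are exactly $2\gcd(q-1,16)$ topological orders whose single particle is a fermion.
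\end{proposition}

\begin{proof}
The class $(-1)^{\Sq^2\Sq^1U}$ has order $2$, is fixed by $\Aut(\cE)$, and becomes $\cT$ over $\bar k$. This gives the splitting. The filtration comes from the descent spectral sequence and Lemma~\ref{lemma.K}.

Over $\bF_q$, finite modules have no cohomology above degree $1$. So $\delta=0$ and $\Top^0(\cE)=\rH^1(k;\Lambda)$. The group $\Aut(\cE)$ acts trivially on $\Lambda$, because $\Aut(\cE_{\bar k})$ is connected, and hence acts trivially on $\Top^0(\cE)$. Finally, the kernel and cokernel of $\mathrm{Frob}-1$ on $\Lambda$ have the same order, so
$$|\rH^1(k;\Lambda)|=|\Lambda^\Gamma|=|\mu_{16}(\bF_q)|=\gcd(q-1,16).\qedhere$$
\end{proof}

\subsection{The real forms of \texorpdfstring{$\cS$ and $\cT$}{S and T}}

Let $k=\bR$, and let $\rho\in\rH^1(\bR;\bZ_2)$ be the generator. Then $\delta=\epsilon\rho^2$, with $\epsilon=0$ for a real fermion and $\epsilon=1$ for a quaternionic one. The group $\rH^n(\Gamma;\bC^\times)$, for $n>0$, is generated by $(-1)^{\rho^n}$. It is nonzero exactly when $n$ is even.

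\begin{lemma}
Over $Y$, the differential $d_2$ is $D=\Sq^2+\rho\Sq^1+\iota$ on row $2$, and $(-1)^{D'}$ with $D'=\Sq^2+\iota$ on row $1$.
\end{lemma}

\begin{proof}
The differentials are fibrewise stable operations. They therefore have the forms $\Sq^2+a\Sq^1+\gamma$ and $(-1)^{\Sq^2+\gamma'}$, with $a\in\rH^1(Y;\bZ_2)$ and $\gamma,\gamma'\in\langle\rho^2,\iota\rangle$. Apply them to the class $1$. The restrictions to $K$ are known, and $\Cliff(1)$ and the odd line are both defined over $\bR$. So $\gamma=\gamma'=\iota$. The coefficient $a$ is the class in row $1$ of twice the real superalgebra $\Cliff(1)$. The Brauer--Wall group $\SH^2(\rB\Gamma)$ of $\bR$ is $\bZ_8$, generated by $\Cliff(1)$ \cite{Wal64}. Hence $a=\rho$.
\end{proof}

\begin{lemma}\label{lemma.rho6}
The class $(-1)^{\rho^6}$ is nonzero in $\SH^6(Y)$.
\end{lemma}

\begin{proof}
It suffices to restrict to $\rB\Gamma\times\pt$. Four copies of the sign line bundle on $\rB\Gamma$ form a spin bundle, with sphere bundle $\bR P^3$. It is $\SH$-orientable, because $\rB\mathrm{Spin}$ is $3$-connected and the homotopy groups of $\SH$ lie in three consecutive degrees. So there is a Gysin sequence
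$$\SH^5(\bR P^3)\to\SH^2(\rB\Gamma)\to\SH^6(\rB\Gamma),$$
whose second map is multiplication by an Euler class lifting $\rho^4$.

For dimension reasons, $\SH^5(\bR P^3)$ is generated by the pushforward of $\Cliff(1)$ from a point. Its image in $\SH^2(\rB\Gamma)$ is the transfer of $\Cliff(1)$ from $\bC$ to $\bR$. This is the Clifford algebra of the real quadratic form $z^2+\bar z^2$, which has signature $(1,1)$, and so it is Morita trivial. The second map is thus injective. It takes the class $(-1)^{\rho^2}$ of the quaternions to $(-1)^{\rho^6}$.
\end{proof}

\begin{proposition}
If $\epsilon=0$, then $\Top(\cE)$ has order $2$. If $\epsilon=1$, it has order $16$, and $\Aut(\cE)$ has ten orbits on it.
\end{proposition}

\begin{proof}
Put $U_1=\Sq^1U$ and $U_2=\Sq^2U_1$. In degrees $\le 6$, the mod $2$ cohomology of $(Y,X_\cE)$ is the ideal $(U,U_1,U_2)$ in $\bZ_2[\rho,U,U_1,U_2]$. The twisted integral cohomology is killed by $2$, since the cochain complex of $\rB\Gamma$ with sign coefficients is a sum of complexes $\bZ\overset2\to\bZ$. So the cohomology with coefficients in $\bC^\times$ is the cokernel of $\beta=\Sq^1+\rho$ on mod $2$ cohomology. The image of $\beta$ is
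$$\langle\rho^2U_1+\rho^3U,\ \rho U^2\rangle\ \text{ in degree }5,\qquad\langle\rho^3U_1,\ U_1^2+\rho UU_1,\ U_1^2+\rho U_2\rangle\ \text{ in degree }6.$$
Substituting $\iota=U+\epsilon\rho^2$ gives
\begin{align*}
D(U)&=\rho U_1+\epsilon\rho^2U,& D'(U_1)&=U_2+UU_1+\epsilon\rho^2U_1,\\
D(\rho U)&=(1+\epsilon)\rho^3U,& D'(\rho^2U)&=(1+\epsilon)\rho^4U,\\
D(U_1)&=U_2+UU_1+\epsilon\rho^2U_1,& D'(\rho U_1)&=\rho U_2+\rho UU_1+\epsilon\rho^3U_1,\\
D'(\rho U)&=\rho^2U_1+\epsilon\rho^3U,& D'(U^2)&=U_1^2+U^3+\epsilon\rho^2U^2.
\end{align*}
Thus $E_3^{2,2}=0$, and in total degree $5$ the $E_3$ page has the following basis.
$$\begin{array}{c|c|c|c}
&E_3^{3,2}&E_3^{4,1}&E_3^{5,0}\\\hline
\epsilon=0&&&(-1)^{U_2}\\
\epsilon=1&\rho U&\rho^2U&(-1)^{U_2},\ (-1)^{\rho^3U}
\end{array}$$
This settles $\epsilon=0$. For $\epsilon=1$, the only question is whether $\rho U$ supports a $d_3$.

By Lemma~\ref{lemma.K}, complex conjugation acts on $\Lambda$ by $-1$, so $\rH^1(\Gamma;\Lambda)=\Lambda/2$. In the descent spectral sequence for $\SH^\bullet(Y)$, the only possible differential on this group lands in $\rH^6(\Gamma;\bC^\times)$. It vanishes by Lemma~\ref{lemma.rho6}. The map $\Lambda\to\rH^2(K;\bZ_2)$ is onto and induces an isomorphism on $\rH^1(\Gamma;-)$. So we obtain a class $z\in\SH^5(Y)$ with nonzero image in row $2$.

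On the other hand, $\SH^5(X_\cE)=0$. Indeed, on $X_\cE$ we have $D(\rho^3)=\rho^5$, $D'(\rho^4)=\rho^6$, and $\rH^5(\Gamma;\bC^\times)=0$. So $z$ lifts to a relative class with nonzero image in row $2$. Therefore $\rho U$ survives, and $|\Top(\cE)|=16$.

The nontrivial automorphism $t$ of $\cE$ acts by the self-homotopy $\rho$ of the section $X_\cE\to Y$. This extends, by translation in $K$, to a self-homotopy of $\id_Y$. So $t$ acts as the automorphism of the coefficients $\SH$ given by $\rho$ times $(-1)^F$. By the values of $(-1)^F$ recalled in Lemma~\ref{lemma.K}, $t-1$ vanishes on row $0$ and multiplies by $\rho$ from each other row to the row below it. It sends $\rho U$ to $\rho^2U$, and $\rho^2U$ to $(-1)^{\rho^3U}$. Hence $t$ fixes exactly the four elements of row $0$, and there are $(16+4)/2=10$ orbits.
\end{proof}

This completes the deduction of part (3).

\begin{remark}
As a check, the same spectral sequence gives $|\SH^4(Y,X_\cE)|=4$ for both values of $\epsilon$. By Proposition~\ref{prop.mext}, this agrees with the direct enumeration in \cite{San26}.
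\end{remark}

\section{Proof of the classification}\label{sec.proof}

The model for the proof is the theory of central simple algebras, where the algebras containing a given maximal subfield form a relative Brauer group. Here the central simple algebra is $\Mod_\cB$, and the maximal subfield is generated by the particles.

I will use the Barr--Beck--Lurie theorem and three standard facts \cite[\S\S4.7.3, 4.7.5, 4.8.5]{Lur17}. Let $\cat U$ be a presentably symmetric monoidal $\infty$-category. Modules and algebras over $\cat U$ are taken in presentable $\infty$-categories.
\begin{itemize}
\item[(B1)] Let $\cat C$ be a (commutative) $\cat U$-algebra. If $\hom(\one,-):\cat C\to\cat U$ is conservative, $\cat U$-linear and colimit-preserving, then $\cat C\simeq\Mod_{\End(\one)}(\cat U)$ as (commutative) $\cat U$-algebras.
\item[(B2)] Let $S$ be a dualizable commutative algebra in $\cat U$. If $S\otimes-$ is conservative on a $\cat U$-module $\cat M$, then $\cat M\simeq\Tot\Mod_{S^{\otimes\bullet+1}}(\cat M)$.
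\item[(B3)] The functor $B\mapsto\Mod_B(\cat U)$, from $E_2$-algebras in $\cat U$ to $\cat U$-algebras, is fully faithful.
\end{itemize}

\subsection{Descent}

In this subsection, $G$ is any finite group of order invertible in $k$. Write $R=R_L$ and $H=H_L$.

\begin{lemma}\label{lemma.G}
The functor $(-)^{hG}:\cat V_k^{\rB G}\to\cat V_k$ is conservative, $\cat V_k$-linear and colimit-preserving. Consequently $\cat V_R^{\rB G}\simeq\Mod_{R^{\rB G}}(\cat V_k)$. Moreover, $R^{\rB G}=\Sigma\operatorname{Fun}(\rB G,\SVec_L)$.
\end{lemma}

\begin{proof}
Let $G$ act on $\cD$. The colimit $\cD_{hG}$ is generated by the objects of $\cD$, with hom-categories $\bigoplus_g\hom(x,gy)$. The functor $\Ind x=\bigoplus_ggx$ is both left and right adjoint to $\Res:\cD^{hG}\to\cD$. So the norm $\cD_{hG}\to\cD^{hG}$, which sends $x$ to $\Ind x$, is fully faithful. For $y\in\cD^{hG}$, the composite $y\to\Ind\Res y\to y$ is $\id_y$ tensored with the regular representation. It has $\id_y$ as a retract, because $|G|$ is invertible. So the norm is an equivalence, which gives linearity and the preservation of colimits.

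Suppose that an equivariant functor $\cD\to\cD'$ induces an equivalence on fixed points. It is fully faithful, by the formula for hom-categories. It is essentially surjective, because each $y\in\cD'$ is a summand of $\Res\Ind y$. This proves conservativity, and (B1) gives the second statement.

Finally, $R^{\rB G}$ is generated by $\Ind\one$. The composite $\Ind\one\to\one\to\Ind\one$ has the identity as a summand, so $R^{\rB G}$ is generated by $\one$.
\end{proof}

\begin{lemma}\label{lemma.descent}
Base change is a symmetric monoidal equivalence $\cat V_k\simeq(\cat V_R)^{hH}$.
\end{lemma}

\begin{proof}
The algebra $R$ is separable, hence dualizable. I claim that $R\otimes-$ is conservative. One level down, a linear functor which becomes an equivalence after $\SVec_L\boxtimes-$ is fully faithful, since base change tensors its hom spaces with $L$. It is essentially surjective, since forgetting the $\SVec_L$-structure takes $1\boxtimes y$ to a nonzero multiple of $y$.

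Now suppose that $R\otimes f$ is an equivalence, for $f:\cD\to\cD'$ in $\cat V_k$. Then $f$ is fully faithful, by the previous paragraph. The forgetful functor $R\to\Sigma\Vec_k$ shows that $\SVec_L\boxtimes y$ lies in the image of $f$ for every $y\in\cD'$. Its condensate $y$ then lies in the image too. This proves the claim, so (B2) applies.

The action of $H$ gives a map $R\otimes R\to R^H$. By Lemma~\ref{lemma.G}, this is the suspension of
$$\SVec_L\boxtimes_k\SVec_L\to\prod_{\Gal(L/k)}\operatorname{Fun}(\rB\bZ_2,\SVec_L).$$
That functor is an equivalence, because $L\otimes_kL=\prod L$ and the two odd lines go to odd lines with the trivial and the sign action. Hence $R^{\otimes\bullet+1}\simeq R^{H^\bullet}$. Applying Lemma~\ref{lemma.G} to the components of $H^n$ identifies the totalization in (B2) with $\Tot\cat V_R^{H^\bullet}=(\cat V_R)^{hH}$.
\end{proof}

\begin{lemma}\label{lemma.permanence}
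\begin{enumerate}
\item If $G$ acts on $\cD$, then $\cD$ is separable if and only if $\cD^{hG}$ is. For a monoidal action, the same holds for rigidity.
\item An $E_2$-algebra $\cB\in\cat V_k$ is a topological order if and only if $R\otimes\cB$ is separable and rigid, with $R$-linear M\"uger centre $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If either $2$-category has a generator, then $\cD$ has an equivariant generator $y$, and $\Ind y$ generates $\cD^{hG}$. Now $\End(\Ind y)=\End(y)\rtimes G$, which is multifusion exactly when $\End(y)$ is. Over $\bar k$, its diagonal fusion subcategories are graded extensions of those of $\End(y)$ by subgroups of $G$. So the global dimensions differ by invertible factors. As for rigidity, an object of a limit of monoidal $2$-categories is dualizable exactly when its images are. Conversely, every object of $\cD$ is a summand of one coming from $\cD^{hG}$.

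(2) If $R\otimes\cB$ has a generator, it has one of the form $\one\boxtimes y$, and then $y$ generates $\cB$ by conservativity. The category $\SVec_L\boxtimes\End(y)$ is separable multifusion exactly when $\End(y)$ is. Rigidity passes to $R\otimes\cB$, since dualizable objects are closed under condensation \cite{GJF19}. It passes back because $\cB=(R\otimes\cB)^{hH}$. The M\"uger centre is built from limits and internal homs, and tensoring with the dualizable object $R$ commutes with both.
\end{proof}

\subsection{A Skolem--Noether theorem}\label{subsec.SN}

Fix $\cE$ and a large $L$, and abbreviate $\cat V=\cat V_R$. Let $\cat W$ be the symmetric monoidal $\infty$-category of presentable $\cat V$-modules. In $\cat W$, limits and colimits indexed by a space agree. By \eqref{eqn.eval} and Lemma~\ref{lemma.G},
$$A:=R\otimes\Sigma\cE\simeq R^\cX,\qquad\cat A:=\Mod_A(\cat V)\simeq\cat V^\cX.$$
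Choose $x\in\cX$, with automorphism group $G$. Let $P=x_*R\in\cat A$ be the commutative algebra of $R$-valued functions on $G$. It satisfies $P\otimes_AP\simeq\prod_GP$.

\begin{lemma}\label{lemma.W}
The functor $\lim_\cX:\cat W^\cX\to\Mod_{\cat A}(\cat W)$ is an equivalence. The fibre at $x$ of the local system corresponding to $\cat M$ is $\Mod_P(\cat M)$.
\end{lemma}

\begin{proof}
Let $\cat N$ be a local system. The functor $x_*:\cat N_x\to\lim\cat N$ is conservative and preserves colimits, and $x_*x^*=P\otimes-$. So $\cat N_x\simeq\Mod_P(\lim\cat N)$, by Barr--Beck--Lurie. Conversely, $P$ is dualizable, and $P_{hG}$ is the unit of $\cat A$. Therefore $P\otimes-$ is conservative on every $\cat A$-module $\cat M$, and (B2) gives $\cat M\simeq\Mod_P(\cat M)^{hG}$.
\end{proof}

Let $\cP=\rB^2R^\times=\Omega^{\infty-4}\SH_L$. It is the simply connected cover of the identity component of $\Pic(\cat W)$. For $\varpi:\cX\to\cP$, let $\cat M_\varpi=\lim_\cX\varpi$. This is an $\cat A$-module, with dual $\cat M_{-\varpi}$. Barr--Beck--Lurie, applied to $x^*$, identifies $\cat M_\varpi$ with the modules in $\cat V$ over a twisted group algebra $\cF=R^\varpi[G]$. This $\cF$ is a sum of $|G|$ copies of $R$, each generated by an invertible object.

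\begin{lemma}\label{lemma.End}
\begin{enumerate}
\item The functor $\cat M_\varpi\otimes-:\cat W\to\LMod_{\End(\cat M_\varpi)}(\cat W)$ is an equivalence.
\item $\End(\cat M_\varpi)\simeq\Mod_{\cB_\varpi}(\cat V)$ for a separable rigid $E_2$-algebra $\cB_\varpi$ with M\"uger centre $R$. The map $A\to\cB_\varpi$ induced by the $\cat A$-action is an equivalence on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\cat M_\varpi$ is dualizable, $\cat M_\varpi\otimes-:\cat W\to\cat W$ preserves colimits and has a left adjoint, with monad $\End(\cat M_\varpi)\otimes-$. It remains to check conservativity. Suppose that $f:\cat N\to\cat N'$ induces an equivalence on $\cF$-modules. Note that $R$ is a summand of $\cF$. So $\maps(n_1,n_2)$ is a natural retract of $\maps(n_1,\cF n_2)=\maps_\cF(\cF n_1,\cF n_2)$, and $f$ is fully faithful. Each $n'\in\cat N'$ is a retract of $\cF n'$, which lies in the image of $f$. So $f$ is essentially surjective.

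(2) We have $\End(\cat M_\varpi)=\lim_{\cX\times\cX}\varpi\boxtimes\varpi^{-1}$, the category of $\cF$-bimodules. Its unit is the pushforward of $R$ along the diagonal. So $\hom(\one,N)=N^{hG}$, where $G$ acts on the bimodule $N$ by conjugation. By Lemma~\ref{lemma.G}, (B1) applies and gives $\cB_\varpi=\cF^{hG}$. This is separable and rigid by Lemma~\ref{lemma.permanence}. The map from $A$ is $R^{hG}\to\cF^{hG}$, the inclusion of the identity component. By (1), $\Mod_{\cB_\varpi}(\cat V)$ is Morita equivalent to $\cat V$. Drinfel'd centres are Morita invariant, so the M\"uger centre of $\cB_\varpi$ is $R$.
\end{proof}

\begin{proposition}\label{prop.SN}
The assignment $\varpi\mapsto\cB_\varpi$ induces an $H$-equivariant map from
$$\maps(\cX,\cP)_{h\cP}=\Omega^{\infty-5}\operatorname{fibre}(\SH_L\to\SH_L^\cX)$$
to the space of $E_2$-algebras in $\cat V$ under $A$. This map is an inclusion of components.
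\end{proposition}

\begin{proof}
Let $Z$ be the space of $\cat A$-modules of the form $\cat M_\varpi\otimes\cat L$, with $\cat L\in\Pic(\cat W)$. By the universal property of $\End$, a point of $Z$ is the same as an algebra $\cat C\in\cat W$ under $\cat A$, together with a left $\cat C$-module $\cat M$ of this form for which $\cat C\to\End(\cat M)$ is an equivalence. Forgetting $\cat M$ gives a $\Pic(\cat W)$-invariant map from $Z$ to the space of algebras under $\cat A$.

Let $\cat M$ and $\cat M'$ lie in the same fibre of this map. By Lemma~\ref{lemma.End}(1), both give equivalences $\cat W\simeq\LMod_{\cat C}(\cat W)$. So $\cat M'\simeq\cat M\otimes\cat L$ for an invertible $\cat L$, unique up to a contractible choice. Each nonempty fibre is thus a $\Pic(\cat W)$-torsor, and the map from $Z_{h\Pic(\cat W)}$ is an inclusion of components. By Lemma~\ref{lemma.End}(2) and (B3), it factors through an inclusion of components into the space of $E_2$-algebras under $A$.

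By Lemma~\ref{lemma.W}, $Z$ is the space of maps $\cX\to\Pic(\cat W)$ that are trivial on $\pi_1$. The natural map $\maps(\cX,\cP)_{h\cP}\to Z_{h\Pic(\cat W)}$ is an equivalence, since both sides are the space of pointed maps $\cX\to\cP$. The base point $x$ was used only to verify properties. The maps themselves are natural in $R$ and $\cX$, and hence equivariant.
\end{proof}

\subsection{Every topological order splits}

\begin{lemma}\label{lemma.grouplike}
Let $\cF$ be a separable rigid monoidal $2$-category over $\bar k$ with $\Omega\cF=\SVec$. Then every simple object of $\cF$ is invertible.
\end{lemma}

\begin{proof}
Let $a$ be simple, and write $\dagger$ for adjoints of $1$-morphisms. The equivalence $\hom(a^*\otimes a,\one)\simeq\End(a)$ takes $\ev_a$ to $\id_a$. So for $v\in\SVec$,
$$\hom(v,\ev_a\ev_a^\dagger)\cong\hom(v\otimes\id_a,\id_a).$$
This is one-dimensional for $v=1$. It vanishes when $v$ is the odd line. Otherwise the braided functor from $\SVec$ to the Drinfel'd centre of $\End(a)$ would take $v$ to an object lying over the unit, and such an object has self-braiding $+1$. Thus $\ev_a\ev_a^\dagger\cong\id_\one$. Likewise $\coev_a^\dagger\coev_a\cong\id_\one$.

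Let $b$ also be simple. The equivalence $\End(a\otimes b)\simeq\hom(a^*\otimes a,b\otimes b^*)$ takes the identity to $\coev_b\ev_a$. The endomorphisms of the latter are $\hom(\coev_b^\dagger\coev_b,\ev_a\ev_a^\dagger)=\bar k$. So $a\otimes b$ is simple.

In particular, $a^*\otimes a$ and $a\otimes a^*$ are simple. They lie in the identity component $\Sigma\SVec$, whose simple objects are invertible. Hence $a$ is invertible.
\end{proof}

\begin{proposition}\label{prop.split}
Let $\cB$ be a topological order over $k$ with $\Omega\cB\cong\cE$. For some large $L$ and some $\varpi$, there is an equivalence $R\otimes\cB\simeq\cB_\varpi$ of $E_2$-algebras under $A$.
\end{proposition}

\begin{proof}
Write $\cB_R=R\otimes\cB$ and $\cat C=\Mod_{\cB_R}(\cat V)$. The monoidal functor $\cat A\to\cat C$ makes $P$ an algebra in $\cat C$.

\emph{Step 1: condense the particles.} Let $\cF=\hom_{\cat C}(\one,P)=\cB_R\otimes_AP$. By Lemma~\ref{lemma.G}, $\cB_R=\cF^{hG}$. So $\Omega\cF=\SVec_L$, and $\cF$ is separable and rigid by Lemma~\ref{lemma.permanence}. By Lemma~\ref{lemma.grouplike}, each component of $\cF$ over $\bar k$ contains an invertible object. These finitely many objects and their inverses are defined over a finite extension of $L$. After enlarging $L$, we may therefore assume that $\cF$ is a sum of $n$ copies of $R$, each generated by an invertible object. We may also assume that $L$ contains $\mu_n(\bar k)$.

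\emph{Step 2: a Morita equivalence.} Let $\cat M=\RMod_P(\cat C)$, and let $\cat D$ be the monoidal category of $P$-bimodules in $\cat C$. Consider the functor $\LMod_{\cat C}(\cat W)\to\cat W$ that sends $\cat N$ to $\LMod_P(\cat N)$. By Lemma~\ref{lemma.W}, it is conservative and preserves colimits. Its left adjoint is $\cat M\otimes-$, and its monad is $\cat D\otimes-$. So $\cat M$ is a Morita equivalence between $\cat C$ and $\cat D$.

Let $\cZ$ be the endomorphisms of the unit in the Drinfel'd centre of $\cat D$. By Morita invariance and nondegeneracy, $\cZ=R$. In particular,
\begin{equation}\label{eqn.ff}
\text{the forgetful functor }\cZ\to\End_{\cat D}(\one)\text{ is the inclusion of the identity component.}
\end{equation}
Here $\End_{\cat D}(\one)$ is a summand of $\cF$, as the next step shows. The goal is to prove that $\cat D=\cat V$.

\emph{Step 3: the unit generates $\cat D$.} The free bimodule $P\otimes P$ is $\bigoplus_{g\in G}[g]$, where $[g]$ is $P$ with one action twisted by $g$. Thus $[g]\otimes[h]\cong[gh]$ and $[1]=\one$. The free bimodule corepresents the forgetful functor $\cat D\to\cat V$, which is conservative, linear and colimit-preserving. So the objects $[g]$ generate $\cat D$, and
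$$\cF=\bigoplus_{g\in G}\cF_g,\qquad\cF_g=\hom_{\cat D}([g],\one).$$
The multiplication of $\cF$ corresponds to the tensor product of morphisms in $\cat D$.

If $\cF_g\neq0$, then by Step 1 it contains an invertible object of $\cF$, and such an object is an isomorphism $[g]\cong\one$. Let $N$ be the kernel of $G\to\pi_0\Pic(\cat D)$. Then $\hom([g],[h])=0$ unless $gN=hN$. So $\cat D$ is faithfully graded by $G/N$.

A representation $v$ of $G/N$ now defines an object of $\Omega\cZ$. Its underlying object is the vector space $v$, and its half-braiding with the objects of degree $q$ is the action of $q$. Morphisms between these objects are intertwiners. By \eqref{eqn.ff}, all linear maps are morphisms. So every representation of $G/N$ is trivial, and $N=G$. By (B1), $\cat D=\Mod_{\cF_1}(\cat V)$, and $\cZ$ is the M\"uger centre of the $E_2$-algebra $\cF_1$.

\emph{Step 4: $\cF_1=R$.} The components of $\cF_1$ form a finite abelian group $Q$, of order dividing $n$. A character $\chi:Q\to L^\times$ defines an object of $\cZ$: take $\one$, and rescale by $\chi$ the trivialization of its full braiding. By \eqref{eqn.ff}, $\id_\one$ is a morphism from this object to the unit of $\cZ$, which forces $\chi=1$. So $Q$ is trivial in characteristic zero, and is a $p$-group in characteristic $p$.

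In the latter case, the homotopy groups of $R^\times$ are uniquely $p$-divisible. For $L^\times$ and the Brauer group, this holds because $L$ is perfect. The remaining contributions have exponent $2$, and occur only when $p$ is odd. So all obstructions to a section of the fibration
$$\rB^2R^\times\to\rB^2\cF_1^\times\to K(Q,2)$$
vanish. A section gives an equivalence of $E_2$-algebras $R[Q]\to\cF_1$. But $R[Q]$ is a commutative $R$-algebra, so all its objects lift to the M\"uger centre. By \eqref{eqn.ff}, $Q$ is trivial.

\emph{Step 5.} We now have $\cat D=\cat V$, and so $\cat C\simeq\End(\cat M)$. Under Lemma~\ref{lemma.W}, the $\cat A$-module $\cat M$ corresponds to a local system with fibre $\LMod_P(\cat M)=\cat D=\cat V$. The element $g$ acts on this fibre by multiplication by $[g]^{\pm1}\cong\one$. So the local system lifts to a map $\varpi:\cX\to\cP$, and $\cat M\simeq\cat M_\varpi$. By (B3), $\cB_R\simeq\cB_\varpi$ under $A$.
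\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.space}]
An identification $\cE\cong\Omega\cB$ is the same as an $E_2$-map $\Sigma\cE\to\cB$ that is an equivalence on $\Omega$. Take $H_L$-fixed points in Proposition~\ref{prop.SN}, and apply Lemma~\ref{lemma.descent}. This gives an inclusion of components
$$\Omega^{\infty-5}\operatorname{fibre}(\SH_L\to\SH_L^\cX)^{hH_L}\ \hookrightarrow\ \{E_2\text{-algebras in }\cat V_k\text{ under }\Sigma\cE\}.$$
Its image consists of the algebras whose base change to $R_L$ is some $\cB_\varpi$. By Lemmas~\ref{lemma.End}(2) and~\ref{lemma.permanence}(2), these are topological orders with $\Omega\cB\cong\cE$. By Proposition~\ref{prop.split}, every such topological order arises for some $L$. The inclusions are natural in $\cE$ and compatible with enlarging $L$, so the theorem follows by taking the colimit.
\end{proof}

\subsection{Minimal nondegenerate extensions}

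\begin{proof}[Proof of Proposition~\ref{prop.mext}]
Repeat the argument one level down. Let $\cat V_k$ consist of Karoubi complete linear $1$-categories, take $R=\SVec_L$, and replace $\cP$ by $\Omega\cP=\rB(\Sigma\SVec_L)^\times$. The proofs of Lemmas~\ref{lemma.G}, \ref{lemma.descent} and~\ref{lemma.W}, and of Proposition~\ref{prop.SN}, apply with retracts in place of condensates.

The algebra $R^\varpi[G]$ is now a $G$-graded extension of $\SVec_L$, whose graded pieces are invertible $\SVec_L$-modules. As in Lemma~\ref{lemma.End}, its equivariantization $\cB_\varpi$ is separable, and nondegenerate over $R$. In a de-equivariantization, the trivially graded piece corresponds to the centralizer of $A$ \cite[\S4.4]{DGNO10}. So $A$ is its own centralizer in $\cB_\varpi$. These properties descend to $k$, and we obtain an injection $\SH^4(Y,X_\cE)\to\Mext(\cE)$.

For surjectivity, take $\cB\in\Mext(\cE)$, and form $\cF$ and $\cat D$ as in Proposition~\ref{prop.split}. Minimality says that $\cF_1=R$. In a graded fusion category, each nonzero $\cF_g$ is an invertible $\cF_1$-module, with inverse $\cF_{g^{-1}}$ \cite[Theorem~6.1]{ENO10}. For such $g$, evaluation is an isomorphism $\cF_g\otimes[g]\cong\one$. These $g$ form a normal subgroup $N$, and $\cat D$ is graded by $G/N$. The representations of $G/N$ give objects of the M\"uger centre, so $N=G$ as in Step 3. Therefore $\cat D=\cat V$, and Step 5 applies, with $[g]$ now an invertible $R$-module.

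Finally, $\End(\cat M_{-\varpi})$ is the monoidal opposite of $\End(\cat M_\varpi)$. So $\cB_{-\varpi}$ is $\cB_\varpi$ with the reversed braiding.
\end{proof}

\end{document}
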